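\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{center}
\large \bf The stability threshold \\
of a general Fano hypersurface
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.3cm}

\begin{quote}\small
We compute the $\delta$-invariant of a general Fano hypersurface of degree $d\geqslant 3$, index $r\geqslant 2$ and sufficiently large dimension $n$. It equals $\frac{n(n+1)}{r(n+h)}$, where $h=1+\frac12+\dots+\frac1{d-1}$, and is attained on the blow up of an arbitrary point. The lower bound for $n$ does not depend on $d$. At a very general point of a very general Fano hypersurface the same formula holds for the local invariant, for every dimension and every index.

Bibliography: 12 titles.
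\end{quote}

\noindent 14J45, 14J70, 32Q26

\section*{Introduction}

{\bf 0.1. Statement of the main result.} Let $X$ be a non-singular complex projective variety of dimension $n$ and $H$ an ample divisor on it. For a prime divisor $E$ over $X$ let $A(E)$ be its log discrepancy and
$$
S(E)=\frac{1}{H^n}\int_0^\infty \vol(H-\lambda E)\,d\lambda
$$
the expected order of vanishing along $E$. The {\it stability threshold} at a point $o\in X$ is
$$
\delta_o(X,H)=\inf \frac{A(E)}{S(E)},
$$
where $E$ runs through the divisors whose centre contains $o$. The global threshold is $\delta(X,H)=\inf_o\delta_o(X,H)$. For a Fano variety one writes $\delta(X)=\delta(X,-K_X)$, and uniform K-stability is equivalent to the inequality $\delta(X)>1$, see \cite{FO,BJ}.

We find this number for general hypersurfaces. Let $X\subset{\mathbb P}^{n+1}$ be a non-singular hypersurface of degree $d\leqslant n+1$ and $H$ its hyperplane section, so that $-K_X=(n+2-d)H$. Set
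$$
h=1+\frac12+\dots+\frac1{d-1}.
$$

{\bf Theorem 0.1.} {\it There is an absolute constant $n_0$ such that for $n\geqslant n_0$ and a Zariski general hypersurface $X\subset{\mathbb P}^{n+1}$ of degree $d$ the following holds.

{\rm (i)} If $3\leqslant d\leqslant n$, then at every point $o\in X$
\begin{equation}\label{main}
\delta_o(X,H)=\frac{n(n+1)}{n+h},
\end{equation}
and the infimum is attained on the exceptional divisor of the blow up of $o$. In particular,
$$
\delta(X)=\frac{n(n+1)}{(n+2-d)(n+h)}.
$$

{\rm (ii)} If $d=n+1$, then {\rm (\ref{main})} holds at every point that does not lie on a line in $X$.}\vspace{0.1cm}

The second theorem needs no lower bound for the dimension.\vspace{0.1cm}

{\bf Theorem 0.2.} {\it Let $n\geqslant 2$ and $2\leqslant d\leqslant n+1$. For every non-singular hypersurface $X\subset{\mathbb P}^{n+1}$ of degree $d$ and every point $o\in X$ we have $\delta_o(X,H)\leqslant n(n+1)/(n+h)$. For a very general pair $(X,o)$ equality holds.}\vspace{0.1cm}

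{\bf Corollary 0.1.} {\it For $n\geqslant n_0$ and $3\leqslant d\leqslant n$ the number in Theorem {\rm 0.1 (i)} is the maximum of $\delta(X)$ over all non-singular hypersurfaces of degree $d$ in ${\mathbb P}^{n+1}$.}\vspace{0.1cm}

Our proof gives a very large $n_0$, and we do not compute it. For $d=n+1$ we do not determine the threshold at the points lying on lines, so the global value in index one remains open.\vspace{0.3cm}

{\bf 0.2. The structure of the paper.} In \S 1 we use hypertangent divisors to describe the initial forms at a point of all sections of ${\cal O}_X(m)$. This gives the value of $S$ for the blow up of the point. We then state four regularity conditions. In \S 2 we check that a general hypersurface satisfies them.

In \S 3 we compare an arbitrary divisor $E$ with a monomial valuation on the tangent space which has the same log discrepancy. This reduces (\ref{main}) to a semistability property of the spaces of initial forms, and proves Theorem 0.2.

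In \S 4 we prove that property at every regular point, by estimating the barycentres of Newton--Okounkov bodies. This completes the proof of Theorem 0.1.\vspace{0.3cm}

{\bf 0.3. Historical remarks.} The invariant $\delta$ was introduced by Fujita and Odaka \cite{FO}. The description in terms of valuations is due to Blum and Jonsson \cite{BJ}, who also computed $\delta$ for toric varieties. By a theorem of Zhang \cite{Zh}, it is the optimal exponent in the Moser--Trudinger inequality.

The closest earlier work is that of Abban and Zhuang. In \cite{AZ1} they found all local thresholds of non-singular cubic surfaces. At a general point the value is $12/7$, which is the case $n=2$, $d=3$ of Theorem 0.2; the global value for cubic surfaces is smaller. They also computed the threshold at generalized Eckardt points, under a semistability hypothesis. In \cite{AZ1,AZ2} they obtained lower bounds for $\delta$ which prove K-stability of hypersurfaces of small index. As far as we know, the exact value for a general hypersurface of degree $\geqslant 3$ was not known in any dimension $\geqslant 3$.

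Hypertangent divisors, the condition (R1) and the way of counting conditions in \S 2 are due to Pukhlikov, see \cite{P1} and \cite[Chapter 3]{P2}. The argument of \S 3 is a version of the classical method of Wronskians. Lemma 2.1 is a case of the universality theorem of Kazhdan and Ziegler \cite{KZ}; we derive it from \cite{AH}. In generic coordinates, the asymptotic behaviour of the reverse lexicographic initial ideals of powers of a complete intersection was found by Mayes \cite{Ma}. In \S 4 we need estimates of that kind in arbitrary coordinates.

\section{Regular hypersurfaces}

Subsection 1.1 fixes the notation for monomial valuations. In Subsection 1.2 we compute the spaces of initial forms, and in Subsection 1.3 we define regular points.\vspace{0.3cm}

{\bf 1.1. Weights.} For a finite-dimensional space $V$ of functions or sections and a valuation $v$ with non-negative integer values on $V$ set
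$$
\sigma(V,v)=\sum_{\lambda\geqslant 1}\dim\{f\in V\mid v(f)\geqslant\lambda\}.
$$
This is the sum of the values of $v$ on a basis compatible with the filtration. Let $R=\bigoplus R_m$ be the homogeneous coordinate ring of the hypersurface $X$, and $N_m=\dim R_m$. Then (see \cite{BJ})
$$
S(E)=\lim_{m\to\infty}\frac{\sigma(R_m,\ord_E)}{mN_m}.
$$

Let $T$ be a vector space with a basis $e_1,\dots,e_n$ and the dual coordinates $z_1,\dots,z_n$. A vector $w\in{\mathbb Z}^n_{\geqslant 0}$ defines a monomial valuation on ${\mathbb C}[z]$: the number $w(p)$ is the least value of $\langle w,\alpha\rangle$ over the monomials $z^\alpha$ of $p$. The sum of the terms of $p$ with this value is denoted by $\ini_wp$. We call such valuations, for all possible bases, {\it weights on} $T$. Set
$$
|w|=w_1+\dots+w_n,\quad {\bf 1}=(1,\dots,1),\quad \Lambda_l=\langle e_1,\dots,e_l\rangle.
$$
If $w_1\leqslant\dots\leqslant w_n$, then the valuation depends only on the numbers $w_i$ and on those subspaces $\Lambda_l$ for which $w_l<w_{l+1}$.

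Let $W\subset{\mathbb C}[z]$ be a finite-dimensional subspace. We say that a set $\Gamma$ of exponents is {\it basic} for $W$ if $W$ projects isomorphically onto the span of the monomials $z^\alpha$, $\alpha\in\Gamma$. Then
\begin{equation}\label{basic}
\sigma(W,w)=\min_{\Gamma\ {\rm basic}}\ \sum_{\alpha\in\Gamma}\langle w,\alpha\rangle.
\end{equation}
Indeed, the projection does not decrease $w$. Equality holds for the set of smallest exponents of the elements of $W$ in any total order refining $w$.

We will use the following asymptotic formula. The Hilbert series of $R$ is
$$
\Phi(\xi)=\sum N_m\xi^m=\frac{1-\xi^d}{(1-\xi)^{n+2}}.
$$
Comparing the poles at $\xi=1$ (the other poles are simple and lie on the unit circle), we get that
\begin{equation}\label{asymp}
\sum_m\sigma_m\xi^m=\Phi(\xi)\sum_i\frac{c_i\xi^{k_i}}{1-\xi^{k_i}}
\quad\mbox{implies}\quad
\lim_{m\to\infty}\frac{(n+1)\sigma_m}{mN_m}=\sum_i\frac{c_i}{k_i}.
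\end{equation}

{\bf 1.2. Hypertangent divisors and initial forms.} Let $o=(1:0:\dots:0)\in X$. Write the equation of $X$ as
$$
F=x_0^{d-1}Q_1+x_0^{d-2}Q_2+\dots+Q_d,
$$
where $Q_j$ is a form of degree $j$ in $x_1,\dots,x_{n+1}$. Set $T=T_oX=\{Q_1=0\}$ and $q_j=Q_j|_T$. We regard sections as functions by setting $x_0=1$. For $2\leqslant j\leqslant d$ the section
$$
f_j=-(x_0^{j-2}Q_1+\dots+Q_{j-1})\in R_{j-1}
$$
is equal to $Q_j+\dots+Q_d$ on $X$. If $q_j\neq 0$, it has multiplicity $j$ at $o$ and the initial form $q_j$.

Let $W_m\subset{\mathbb C}[T]$ be the graded subspace spanned by the initial forms at $o$ of the elements of $R_m$. For a weight $w$ on $T$ set
$$
g(w)=\lim_{m\to\infty}\frac{(n+1)\sigma(W_m,w)}{mN_m}-|w|.
$$
The existence of the limit for an arbitrary $w$ is explained in Subsection 4.1.\vspace{0.1cm}

{\bf Proposition 1.1.} {\it Assume that $q_2,\dots,q_d$ is a regular sequence.

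{\rm (i)} The space $W_m$ is spanned by the products $z^\alpha q_2^{\beta_2}\cdots q_d^{\beta_d}$ with $|\alpha|+\sum(j-1)\beta_j\leqslant m$. The dimensions of its homogeneous components depend only on $n,d,m$.

{\rm (ii)} If the forms $\ini_wq_2,\dots,\ini_wq_d$ also form a regular sequence, then
$$
g(w)=\sum_{j=2}^d\frac{w(q_j)}{j(j-1)}.
$$
In particular, $g({\bf 1})=h$.}\vspace{0.1cm}

{\bf Proof.} The products in (i) belong to $W_m$, being the initial forms of products of linear forms and the sections $f_j$.

Let $w$ be as in (ii), for instance $w={\bf 1}$. Choose a set $B$ of monomials forming a basis of ${\mathbb C}[z]/(\ini_wq_2,\dots,\ini_wq_d)$. The ring ${\mathbb C}[z]$ is free over ${\mathbb C}[\ini_wq_2,\dots,\ini_wq_d]$ with the basis $B$. Therefore the polynomials
$$
bq^\beta\in W_m,\qquad b\in B,\quad \deg b+\sum(j-1)\beta_j\leqslant m,
$$
have linearly independent $w$-initial forms. Counting each of them as $\xi^m\eta^{w(bq^\beta)}$, we obtain the series
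$$
\frac1{1-\xi}\prod_{i=1}^n\frac1{1-\eta^{w_i}\xi}\prod_{j=2}^d\frac{1-\eta^{w(q_j)}\xi^j}{1-\eta^{w(q_j)}\xi^{j-1}}.
$$
At $\eta=1$ it equals $\Phi(\xi)$. Since $\dim W_m\leqslant N_m$, these polynomials form a basis of $W_m$, compatible with $w$. Taking $w={\bf 1}$, we get (i). Differentiating in $\eta$ at $\eta=1$ and applying (\ref{asymp}), we get (ii). Q.E.D.\vspace{0.1cm}

The proof uses the non-singularity of $X$ only at $o$, so it applies to every regular sequence of forms $q_2,\dots,q_d$ on $T$. For the exceptional divisor $E_o$ of the blow up of $o$ it gives
\begin{equation}\label{point}
A(E_o)=n,\qquad S(E_o)=\frac{n+h}{n+1}.
\end{equation}

{\bf 1.3. The regularity conditions.} Let $3\leqslant d\leqslant n+1$. Set
$$
s=\lceil 3\sqrt n\,\rceil+1,\qquad t=\lceil 3n/4\rceil,\qquad k=\min(d,101).
$$

{\bf Definition 1.1.} The point $o\in X$ is {\it regular} if the following conditions hold.\vspace{0.1cm}

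(R1) The sequence $q_2,\dots,q_d$ is regular.\vspace{0.1cm}

(R2) The rank of $q_2$ is at least $8n/9$.\vspace{0.1cm}

(R3) For every subspace $\Lambda\subset T$ of dimension $l\geqslant s-1$ the forms $q_j|_\Lambda$, $2\leqslant j\leqslant\min(d,l-2)$, form a regular sequence, where $q_2|_\Lambda$ is omitted if it is zero.\vspace{0.1cm}

(R4) For every subspace $\Lambda\subset T$ of dimension $t$ and every non-zero $e\in\Lambda$ with $q_2(e)=\dots=q_k(e)=0$ there are $u_2,\dots,u_k\in\Lambda$ such that
$$
q_j(z_1e+z_2u_2+\dots+z_ku_k)=
\begin{cases} z_1z_3^2, & j=3,\\ z_j^j, & 2\leqslant j\leqslant k,\ j\neq 3.\end{cases}
$$

The vectors $e,u_2,\dots,u_k$ in (R4) are linearly independent, since no non-zero translation preserves all the monomials on the right. For $d=n+1$ the condition (R1) means precisely that no line in $X$ passes through $o$.

\section{Codimension of the non-regular set}

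Here we show that non-regular tuples $(q_2,\dots,q_d)$ are too rare to occur on a general hypersurface. Subsection 2.1 contains the two facts used in the count, and Subsection 2.2 the count itself.\vspace{0.3cm}

{\bf 2.1. Two tools.} Vanishing on an irreducible projective variety of dimension $a$ imposes at least $\binom{a+j}{j}$ linear conditions on a form of degree $j$. This is seen by a finite linear projection onto ${\mathbb P}^a$. Consequently, given a regular sequence of at most $j-2$ forms in $l\geqslant j-1$ variables, the forms of degree $j$ that fail to extend it make a set of codimension at least
\begin{equation}\label{binom}
\binom{l+1}{j}.
\end{equation}

A collection of forms has {\it strength} $>N$ if no non-trivial linear combination of its members of the same degree is a sum of at most $N$ products of two forms of positive degree. By a theorem of Ananyan and Hochster \cite[Theorem A]{AH}, a collection is a regular sequence as soon as its strength exceeds a bound that depends only on the number and the degrees of the forms.\vspace{0.1cm}

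{\bf Lemma 2.1.} {\it Fix an integer $a$, and the number and the degrees $(\geqslant 2)$ of forms $p_i$ on a vector space $V$. There is $N$, independent of $V$, with the following property. If the collection $(p_i)$ has strength $>N$, then every collection of forms of the same degrees on ${\mathbb C}^a$ is its pull back under a linear map ${\mathbb C}^a\to V$.}\vspace{0.1cm}

{\bf Proof.} Write
$$
p_i(y_1v_1+\dots+y_av_a)=\sum_\alpha y^\alpha p_{i\alpha}(v_1,\dots,v_a).
$$
Take a non-trivial combination of forms $p_{i\alpha}$ of the same degree, and substitute $v_j=c_jv$ with general constants $c_j$. The result is a non-trivial combination of the $p_i(v)$. So the collection $(p_{i\alpha})$ on $V^a$ has strength $>N$, and for $N$ large it is a regular sequence. The morphism to an affine space that it defines is then flat. Its image is open, contains the origin and is invariant under a contracting action of ${\mathbb C}^*$. Hence the morphism is surjective. Q.E.D.\vspace{0.3cm}

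{\bf 2.2. The estimates.} From now on ``large $n$'' means that $n$ exceeds an absolute constant. The constants implied in $O(\cdot)$ are absolute, too.\vspace{0.1cm}

{\bf Proposition 2.1.} {\it Let $n$ be large and $X$ Zariski general. If $3\leqslant d\leqslant n$, then every point of $X$ is regular. If $d=n+1$, then every point that does not lie on a line in $X$ is regular.}\vspace{0.1cm}

{\bf Proof.} For fixed $o$ and $Q_1$ the map $(Q_2,\dots,Q_d)\mapsto(q_2,\dots,q_d)$ is linear and surjective, and the conditions are constructible. As $\dim X=n$, it suffices to show that each condition fails in codimension $>n$ in the space of tuples. The condition (R1) has to be considered only for $d\leqslant n$.

For (R1), by (\ref{binom}) the codimension is at least $\min_{2\leqslant j\leqslant n}\binom{n+1}{j}=n+1$.

For (R2) it is at least $\frac12(n/9)^2$.

For (R3), fix $\Lambda$ and $q_2$, and consider the first $j\geqslant 3$ at which regularity fails. Since $j\leqslant l-2$, by (\ref{binom}) we get at least $\binom{l+1}{3}$ conditions. The subspace $\Lambda$ depends on $l(n-l)$ parameters, and for $l\geqslant 3\sqrt n$
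$$
\binom{l+1}{3}-l(n-l)\geqslant l\,\frac{3n-1}{6}>n.
$$

For (R4), fix $e$ and $\Lambda$, and write $\Lambda={\mathbb C}e\oplus\Lambda'$ and
$$
q_j(z_1e+u)=\sum_{i=0}^jz_1^{j-i}q_{j,i}(u),\qquad u\in\Lambda'.
$$
The forms $q_{j,i}$ with $2\leqslant i\leqslant j\leqslant k$ vary freely and independently. Their number and degrees are bounded. Let $N$ be the constant of Lemma 2.1 for these data and $a=k-1$.

Suppose that this collection has strength $>N+k$. Then its restriction to the subspace $\{q_{2,1}=\dots=q_{k,1}=0\}\subset\Lambda'$ has strength $>N$. By the lemma we can choose $u_2,\dots,u_k$ in that subspace so that $q_{3,2}$ pulls back to $z_3^2$, each $q_{j,j}$ with $j\neq 3$ pulls back to $z_j^j$, and the other $q_{j,i}$ with $i\geqslant 2$ pull back to zero. So (R4) holds for the pair $(e,\Lambda)$.

The sums of $N+k$ reducible forms of degree $i$ depend on $O(n^{i-1})$ parameters. Hence the strength is at most $N+k$ only in codimension at least
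$$
\binom t2-O(n)=\frac9{32}n^2-O(n).
$$
The pairs $(e,\Lambda)$ depend on $\frac3{16}n^2+O(n)$ parameters. The difference exceeds $n$ for large $n$. Q.E.D.

\section{Reduction to weights}

In Subsection 3.1 we bound the orders of vanishing along an arbitrary divisor in terms of a weight on one tangent space. In Subsection 3.2 we deduce a criterion for (\ref{main}) and prove Theorem 0.2.\vspace{0.3cm}

{\bf 3.1. The Wronskian inequality.} In this subsection $X$ is any non-singular projective variety of dimension $n$. For a space $V$ of sections of a line bundle and a point $x\in X$ let $V^j(x)$ be the subspace of sections of multiplicity $\geqslant j$ at $x$. Let
$$
\gr_xV=\bigoplus_jV^j(x)/V^{j+1}(x)\subset{\mathbb C}[T_xX]
$$
be the space of initial forms.\vspace{0.1cm}

{\bf Proposition 3.1.} {\it Let $E$ be a prime divisor over $X$ and $o$ a point of its centre. There is a weight $w$ on $T_oX$ with $|w|=A(E)$ such that
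$$
\sigma(V,\ord_E)\leqslant\sigma(\gr_oV,w)
$$
for every $V$ for which all the numbers $\dim V^j(x)$ are constant in a Zariski neighbourhood of $o$.}\vspace{0.1cm}

{\bf Proof.} {\it Construction of the weight.} Realize $E$ on a non-singular model $\pi\colon Y\to X$. Let ${\cal O}$ be the local ring of $Y$ at the generic point of $E$, $u$ its uniformizer and $K$ its field of fractions. Consider the lattices
$$
\Omega=\pi^*\Omega^1_X\otimes{\cal O}\ \subset\ \Omega'=\Omega^1_Y(\log E)\otimes{\cal O}
$$
in $\Omega^1_{K/{\mathbb C}}$. By the theorem on elementary divisors, there are a basis $\theta_i$ of $\Omega'$ and integers $0\leqslant w_1\leqslant\dots\leqslant w_n$ such that the $\zeta_i=u^{w_i}\theta_i$ form a basis of $\Omega$. Comparing determinants, we get $|w|=A(E)$.

At a general point $y\in E$ the $\zeta_i$ are coordinates on $T_{\pi(y)}X$, so they define a complete flag in that space. Let $Z$ be the closure of the set of these flags in the flag bundle of $TX$. It maps onto the centre of $E$. Choose a flag in $Z$ lying over $o$. Together with the numbers $w_i$ it defines a weight on $T_oX$, which does not depend on $V$.\vspace{0.1cm}

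{\it The estimate.} Let $U\ni o$ be an open set on which the numbers $\dim V^j(x)$ are constant and the line bundle is trivial. On $U$ the spaces $V^j(x)$ form subbundles ${\cal V}^j\subset{\cal O}_U\otimes V$, and the quotients ${\cal W}^j={\cal V}^j/{\cal V}^{j+1}$ are subbundles of $S^j\Omega^1_U$. Subscripts ${\cal O}$ and $K$ denote base change.

Take a basis $s_i$ of $V$ compatible with $\ord_E$, and set $v_i=\ord_Es_i$. In $K\otimes_{\mathbb C}V$ consider the lattices
$$
M={\cal O}\otimes V\ \subset\ M'=\bigoplus_i{\cal O}u^{-v_i}\otimes s_i.
$$
The length of $M'/M$ is $\sigma(V,\ord_E)$. Filter both lattices by the subspaces ${\cal V}^j_K$. Then $\gr^jM={\cal W}^j_{\cal O}$. We claim that
\begin{equation}\label{log}
\gr^jM'\subset {\cal W}^j_K\cap S^j\Omega'.
\end{equation}
Indeed, the image in $S^j\Omega^1_{K/{\mathbb C}}$ of an element $\sum c_i\otimes s_i\in{\cal V}^j_K$ is, up to the factor $j!$, the symmetric multilinear form
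$$
(\partial_1,\dots,\partial_j)\mapsto\sum_ic_i\,\partial_1\cdots\partial_j(s_i)
$$
on the derivations of $K$. The derivations in the lattice dual to $\Omega'$ preserve ${\cal O}$ and the ideal $(u)$, so they do not decrease $\ord_E$. If $\ord_Ec_i\geqslant-v_i$ for all $i$, then on these derivations the form takes values in ${\cal O}$. This proves (\ref{log}).

Let $y\in E$ be a general point, and $\Gamma$ a basic set for $\gr_{\pi(y)}V$ in the coordinates $\zeta_i$. The projection of $\big(\bigoplus_j{\cal W}^j\big)_{\cal O}$ to the ${\cal O}$-span of the monomials $\zeta^\alpha$, $\alpha\in\Gamma$, is an isomorphism, because its determinant does not vanish at $y$. By (\ref{log}), the same projection embeds $\bigoplus_j\gr^jM'$ into the ${\cal O}$-span of the monomials $\theta^\alpha=u^{-\langle w,\alpha\rangle}\zeta^\alpha$, $\alpha\in\Gamma$. Length is additive with respect to the filtration, so that
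$$
\sigma(V,\ord_E)\leqslant\sum_{\alpha\in\Gamma}\langle w,\alpha\rangle.
$$
By (\ref{basic}), the inequality $\sigma(V,\ord_E)\leqslant\sigma(\gr_xV,w)$ holds for a general flag in $Z$. The right hand side is a sum of dimensions of intersections of subbundles. It is therefore upper semicontinuous on the flag bundle over $U$, and the inequality holds for the chosen flag over $o$ as well. Q.E.D.\vspace{0.3cm}

{\bf 3.2. The criterion.} We return to the hypersurface $X$.\vspace{0.1cm}

{\bf Corollary 3.1.} {\it Assume that {\rm (R1)} holds at $o$ and that
\begin{equation}\label{ss}
g(w)\leqslant\frac hn\,|w|
\end{equation}
for every weight $w$ on $T$. Then {\rm (\ref{main})} holds, and the infimum is attained on $E_o$.}\vspace{0.1cm}

{\bf Proof.} The condition (R1) is open. By Proposition 1.1 (i), Proposition 3.1 applies to all the spaces $R_m$. For a divisor $E$ with $o$ in its centre it gives
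$$
(n+1)S(E)\leqslant|w|+g(w)\leqslant\frac{n+h}{n}A(E).
$$
For $E=E_o$ we have equality by (\ref{point}). Q.E.D.\vspace{0.1cm}

{\bf Proof of Theorem 0.2.} The number $\sigma(R_m,\ord_{E_o})$ is upper semicontinuous in the pair $(X,o)$, and the pairs satisfying (R1) are dense. Hence $S(E_o)\geqslant(n+h)/(n+1)$ for all pairs, which proves the first claim.

For the second claim, take
$$
T=\{y_0+\dots+y_n=0\}\subset{\mathbb C}^{n+1},\qquad q_j=y_0^j+\dots+y_n^j.
$$
For $d\leqslant n+1$ this sequence is regular. The spaces $W_m$ are invariant under the scalars and the symmetric group, so their stabilizers in ${\rm SL}(T)$ act irreducibly on $T$. By Kempf's theorem \cite{Ke}, the stabilizer of an unstable point lies in a proper parabolic subgroup. Hence the Pl\"ucker point of each $W_m$ is semistable.

By Proposition 1.1 (i), the map $(q_2,\dots,q_d)\mapsto W_m$ is a morphism from the set of regular sequences to a Grassmannian. Semistability is open, so for a very general tuple all the $W_m$ are semistable. In view of (\ref{basic}), the Hilbert--Mumford criterion says that
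$$
\sigma(W_m,w)\leqslant\frac{|w|}{n}\,\sigma(W_m,{\bf 1})
$$
for every weight $w$. In the limit this is (\ref{ss}), and we apply Corollary 3.1. Q.E.D.

\section{Semistability at a regular point}

Throughout this section $n$ is large and the point $o$ is regular. Our goal is the inequality (\ref{ss}). In Subsection 4.1 we express $g(w)$ through barycentres of convex bodies. Subsection 4.2 bounds the last coordinates of a barycentre from above, and Subsection 4.3 bounds its first coordinate from below. These estimates are combined in Subsection 4.4.\vspace{0.3cm}

{\bf 4.1. Convex bodies.} Fix a basis of $T$ and a total order on ${\mathbb Z}^n$ that is compatible with addition and compares total degrees first. Let $\nu(p)$ be the smallest exponent of a polynomial $p$. On the non-zero elements of a subspace of dimension $a$ the function $\nu$ takes exactly $a$ values. Set
$$
\Delta=\overline{\bigcup_{m\geqslant 1}\tfrac1m\,\nu(W_m\setminus\{0\})}\ \subset\ {\mathbb R}^n_{\geqslant 0}.
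$$
The set $\nu(W_1\setminus\{0\})$ contains $0$ and the coordinate vectors, and the polynomials in $W_m$ have degree at most $2m$. By \cite[Proposition 2.1]{LM}, $\Delta$ is a convex body of volume $\lim N_m/m^n=d/n!$. In particular, the values of $\nu$ on $W_m$ fill all but $o(m^n)$ of the lattice points of $m\Delta$. By Proposition 1.1,
\begin{equation}\label{points}
\frac{\nu(q_j)}{j-1}\in\Delta,\qquad j=2,\dots,d.
\end{equation}

For a function $\varphi(\alpha)$ on $\Delta$ set
$$
{\bf M}(\varphi)=\frac{n+1}{\vol\Delta}\int_\Delta\varphi,\qquad\mbox{and let}\qquad \gamma_i={\bf M}(\alpha_i)-1.
$$
By (\ref{basic}), the number $\sigma(W_m,w)$ is at most the sum of $\langle w,\alpha\rangle$ over the values of $\nu$ on $W_m$. Equality holds if the order refines $w$ in each degree. Hence the limit defining $g(w)$ exists, and
\begin{equation}\label{min}
g(w)=\min\,\langle w,\gamma\rangle,
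\end{equation}
the minimum being taken over all orders.\vspace{0.1cm}

{\bf Lemma 4.1.} {\it For a non-zero point $P\in\Delta$ set
$$
\varphi_P(\alpha)=\max\{\lambda\mid\alpha-\lambda P\in{\mathbb R}^n_{\geqslant 0}\}.
$$
Then ${\bf M}(\varphi_P)\geqslant 1$.}\vspace{0.1cm}

{\bf Proof.} For $0\leqslant\lambda\leqslant 1$ the set $\Delta\cap\{\varphi_P\geqslant\lambda\}$ contains $\lambda P+(1-\lambda)\Delta$, which has volume $(1-\lambda)^n\vol\Delta$. It remains to integrate over $\lambda$. Q.E.D.\vspace{0.1cm}

Taking for $P$ the coordinate vectors, we get $\gamma_i\geqslant 0$. Besides, $\sum\gamma_i=g({\bf 1})=h$ for every order. So by (\ref{min}) the function $g$ is non-decreasing in each $w_i$, and
$$
g(w+c{\bf 1})=g(w)+ch.
$$

From now on we use the {\it reverse lexicographic} order. Among the exponents of the same total degree, the smaller one is that with the smaller $\alpha_n$; if these agree, that with the smaller $\alpha_{n-1}$; and so on. Note that if $p$ is a form with $p|_{\Lambda_l}\neq 0$, then $\nu(p)=\nu(p|_{\Lambda_l})$. Set
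$$
\tau_l=\gamma_{l+1}+\dots+\gamma_n,\qquad b_l=h\,\frac{n-l}{n},\qquad l=1,\dots,n-1.
$$

{\bf 4.2. The last coordinates.} The following lemma is valid in any basis.\vspace{0.1cm}

{\bf Lemma 4.2.} {\it Let $J\subset\{2,\dots,d\}$ be such that the forms $q_j|_{\Lambda_l}$, $j\in J$, form a regular sequence. Then}
$$
\gamma_1+\dots+\gamma_l\geqslant\sum_{j\in J}\frac1{j-1}.
$$

{\bf Proof.} Let $G_1,\dots,G_l\in R$ be the sections $f_j$, $j\in J$, together with $l-|J|$ general linear forms vanishing at $o$. Let $\mu_i$ be the multiplicity of $G_i$ at $o$, and $p_i$ the restriction of its initial form to $\Lambda_l$. The forms $p_1,\dots,p_l$ have no common zero on $\Lambda_l$ except the origin.

The ideal $(F,f_2,\dots,f_d)$ is equal to $(Q_1,\dots,Q_d)$. So by (R1) the sections $f_j$ form a regular sequence in the Cohen--Macaulay ring $R$. The linear forms vanishing at $o$ have no other base point, and $l\leqslant n$, so $G_1,\dots,G_l$ is a regular sequence, too. Thus $R$ is a free graded module over ${\mathbb C}[G_1,\dots,G_l]$.

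Let $I^\lambda\subset R$ be the ideal generated by the products $G^\beta$ with $\sum\mu_i\beta_i\geqslant\lambda$, and let $\sigma_m=\sum_{\lambda\geqslant 1}\dim I^\lambda_m$. By freeness, the Hilbert series of the associated bigraded ring is
$$
\Phi(\xi)\prod_{i=1}^l\frac{1-\xi^{\deg G_i}}{1-\eta^{\mu_i}\xi^{\deg G_i}}.
$$
By (\ref{asymp}),
\begin{equation}\label{adic}
\lim_{m\to\infty}\frac{(n+1)\sigma_m}{mN_m}=\sum_{i=1}^l\frac{\mu_i}{\deg G_i}=l+\sum_{j\in J}\frac1{j-1}.
\end{equation}

We claim that the smallest exponent $\alpha$ of the initial form of any non-zero $f\in I^\lambda_m$ satisfies the inequality
\begin{equation}\label{claim}
\alpha_1+\dots+\alpha_l\geqslant\lambda.
\end{equation}
Identify the completed local ring of $X$ at $o$ with ${\mathbb C}[[z]]$. Define the {\it leading part} of a series by keeping the terms of least total degree, among them those with the least $\alpha_n$, and so on down to $\alpha_{l+1}$. Let $B$ be a monomial basis of ${\mathbb C}[z_1,\dots,z_l]/(p_1,\dots,p_l)$, and let $z''=(z_{l+1},\dots,z_n)$. The series $bG^\beta(z'')^\kappa$, $b\in B$, have the leading parts $bp^\beta(z'')^\kappa$, which form a basis of ${\mathbb C}[z]$. So these series form a topological basis of ${\mathbb C}[[z]]$.

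Only the $\beta$ with $\sum\mu_i\beta_i\geqslant\lambda$ occur in the expansion of $f$. Hence the leading part of $f$ is a linear combination of polynomials $bp^\beta(z'')^\kappa$, each homogeneous of degree at least $\lambda$ in $z_1,\dots,z_l$. This proves (\ref{claim}).

Thus at least $\dim I^\lambda_m$ values of $\nu$ on $W_m$ satisfy (\ref{claim}). Summing over $\lambda$ and passing to the limit, we see that ${\bf M}(\alpha_1+\dots+\alpha_l)$ is not smaller than (\ref{adic}). Q.E.D.\vspace{0.1cm}

{\bf Lemma 4.3.} {\it In any basis $\tau_l\leqslant\frac34b_l$ for $l\geqslant t$. If $d>s-3$, then this holds for all $l\geqslant s$.}\vspace{0.1cm}

{\bf Proof.} By (R3) and Lemma 4.2, for $l\geqslant s$ we have
$$
\tau_l\leqslant\varepsilon_l+\sum_{j=l-2}^{d-1}\frac1j,
$$
where $\varepsilon_l=1$ if $q_2|_{\Lambda_l}=0$, and $\varepsilon_l=0$ otherwise. By (R2), $\varepsilon_l=0$ for $l>5n/9$. If $d\leqslant s-3$ and $l\geqslant t$, we get $\tau_l=0$.

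Let $d>s-3$. Then $\frac12\log n+1\leqslant\sum_{j\leqslant s-3}\frac1j\leqslant h\leqslant\log n+1$. In particular, $h$ is large. For $s\leqslant l\leqslant n/4$ we obtain
$$
\tau_l\leqslant 1+\frac h2\leqslant\frac9{16}h\leqslant\frac34b_l.
$$
For $n/4<l\leqslant n-1$ we obtain
$$
\tau_l\leqslant 3\,\frac{n-l}{n}+\frac{n-l+3}{l-2}\leqslant 20\,\frac{n-l}{n}\leqslant\frac34b_l.
$$
Q.E.D.\vspace{0.3cm}

{\bf 4.3. The first coordinate.} If $e_1$ is the direction of a line in $X$, Lemma 4.2 gives nothing for $\gamma_1$. This is where we need (R4).\vspace{0.1cm}

{\bf Lemma 4.4.} {\it Any basis of $T$ can be modified, keeping $e_1$, $\Lambda_t$ and $e_{t+1},\dots,e_n$, so that $\gamma_1\geqslant\frac1{100}$.}\vspace{0.1cm}

{\bf Proof.} If $q_j(e_1)\neq 0$ for some $j\leqslant k$, then $\nu(q_j)=(j,0,\dots,0)$. By (\ref{points}) and Lemma 4.1, $\gamma_1\geqslant 1/(j-1)\geqslant 1/100$.

Otherwise, apply (R4) to $e_1\in\Lambda_t$ and include the vectors $e_j=u_j$, $2\leqslant j\leqslant k$, in a basis of $\Lambda_t$. The smallest monomial of $q_3$ is now $z_1z_3^2$, and that of $q_j$ for the other $j\leqslant k$ is $z_j^j$. For the points (\ref{points}) the functions of Lemma 4.1 are
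$$
\varphi_3=\min(2\alpha_1,\alpha_3),\qquad\varphi_j=\frac{j-1}{j}\,\alpha_j\quad(j\neq 3).
$$
Consider the function
$$
\psi(\alpha)=\sum_{i=1}^n\alpha_i+\frac{\alpha_1}{10}-\sum_{j=2}^k\frac{\varphi_j(\alpha)}{j-1}.
$$
It is homogeneous of degree one and positive on ${\mathbb R}^n_{\geqslant 0}\setminus\{0\}$. By Lemma 4.1,
\begin{equation}\label{upper}
{\bf M}(\psi)\leqslant n+\frac{1+\gamma_1}{10}+\sum_{j=k}^{d-1}\frac1j.
\end{equation}

To bound ${\bf M}(\psi)$ from below, we compute the integral $C$ of $e^{-\psi}$ over ${\mathbb R}^n_{\geqslant 0}$. It splits into a product. The variables $\alpha_j$ with $j>k$ contribute $1$, and those with $2\leqslant j\leqslant k$, $j\neq 3$, contribute $j/(j-1)$. In the plane $(\alpha_1,\alpha_3)$ the function $\psi$ is linear on the two cones separated by the vector $(1,2)$. Its values at $(1,0)$, $(1,2)$, $(0,1)$ are $\frac{11}{10}$, $\frac{21}{10}$, $1$, so this plane contributes $\frac{10}{21}\big(\frac{20}{11}+1\big)=\frac{310}{231}$. Therefore
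$$
C=\frac{2k}{3}\cdot\frac{310}{231}=\frac{620}{693}\,k.
$$
The set $\{\psi\leqslant\lambda\}$ has volume $C\lambda^n/n!$, and the mean value of $\psi$ on it is $n\lambda/(n+1)$. Among the subsets of ${\mathbb R}^n_{\geqslant 0}$ of a given volume, such a set has the least mean value of $\psi$. Since $\vol\Delta=d/n!$, we get
\begin{equation}\label{lower}
{\bf M}(\psi)\geqslant n\Big(\frac dC\Big)^{1/n}\geqslant n+\log\frac dk+\log\frac{693}{620}.
\end{equation}
Now $\log\frac{693}{620}>\frac{11}{100}$. Furthermore, either $k=d$ or $k=101$, so that
$$
\sum_{j=k}^{d-1}\frac1j-\log\frac dk\leqslant\sum_{j=k}^{d-1}\frac1{2j^2}\leqslant\frac1{200}.
$$
Comparing (\ref{upper}) and (\ref{lower}), we conclude that $\gamma_1\geqslant\frac1{20}$. Q.E.D.\vspace{0.3cm}

{\bf 4.4. End of the proof.} It remains to put the estimates together.\vspace{0.1cm}

{\bf Proposition 4.1.} {\it For large $n$ the inequality {\rm (\ref{ss})} holds at every regular point.}\vspace{0.1cm}

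{\bf Proof.} Reordering the basis and subtracting a multiple of ${\bf 1}$, we may assume that $0=w_1\leqslant\dots\leqslant w_n$. Set $a_l=w_{l+1}-w_l\geqslant 0$. Then
$$
\langle w,\gamma\rangle=\sum_{l=1}^{n-1}\tau_la_l,\qquad\frac hn|w|=\sum_{l=1}^{n-1}b_la_l.
$$
We will prove two inequalities:
\begin{align}
g(w)&\leqslant h\sum_{l<s}a_l+\frac34\sum_{l\geqslant s}b_la_l,\label{first}\\
g(w)&\leqslant\Big(h-\frac1{100}\Big)\sum_{l<t}a_l+\frac34\sum_{l\geqslant t}b_la_l.\label{second}
\end{align}

{\it Proof of} (\ref{first}). For $d>s-3$ it follows from (\ref{min}) and Lemma 4.3, as $\tau_l\leqslant h$ for all $l$.

Let $d\leqslant s-3$, and set $w'_i=\max(w_i-w_s,0)$. By monotonicity,
$$
g(w)\leqslant hw_s+g(w').
$$
Let $l\geqslant s$ be the number of zero entries of $w'$. By (R3), for $j\geqslant 3$ we have $\ini_{w'}q_j=q_j|_{\Lambda_l}$, and these forms make a regular sequence. We check that it remains regular when $\ini_{w'}q_2$ is added. If $q_2|_{\Lambda_l}\neq 0$, this is again (R3). Otherwise
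$$
\ini_{w'}q_2=\sum_{i>l}z_i\lambda_i(z_1,\dots,z_l)+q(z_{l+1},\dots,z_n).
$$
Suppose that this form vanishes on $D\times{\mathbb C}^{n-l}$, where $D$ is a component of the set $\{q_3=\dots=q_d=0\}\subset\Lambda_l$. Then $q=0$, and all the linear forms $\lambda_i$ vanish on $D$. One of them is non-zero, so $D$ lies in a hyperplane of $\Lambda_l$. This contradicts (R3) for that hyperplane.

Thus Proposition 1.1 (ii) gives $g(w')=\frac12w'(q_2)$. Let $\rho$ be the rank of $q_2$. A non-zero term in the expansion of a non-zero $\rho\times\rho$ minor of its matrix shows that $\rho\,w'(q_2)\leqslant 2|w'|$. Using (R2) and the inequality $h\geqslant\frac32$, we get
$$
g(w')\leqslant\frac{9}{8n}|w'|\leqslant\frac{3h}{4n}|w'|=\frac34\sum_{i\geqslant s}b_ia_i.
$$
This proves (\ref{first}).\vspace{0.1cm}

{\it Proof of} (\ref{second}). Let $w''$ be obtained from $w$ by raising $w_2,\dots,w_{t-1}$ to $w_t$. Then $g(w)\leqslant g(w'')$. The valuation $w''$ is not affected by the change of basis in Lemma 4.4. In the new basis
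$$
g(w'')\leqslant\langle w'',\gamma\rangle=(h-\gamma_1)w_t+\sum_{l\geqslant t}\tau_la_l,
$$
and we apply Lemmas 4.3 and 4.4.\vspace{0.1cm}

Now add (\ref{first}) and (\ref{second}) with the coefficients $\frac{15}{16}$ and $\frac1{16}$. For $l<s$ the resulting coefficient of $a_l$ is $h-\frac1{1600}$. This is at most $b_l$, since $hs/n=O(n^{-1/2}\log n)$. For $s\leqslant l<t$ we have $b_l>h/4$, and the coefficient is at most $\frac34b_l+\frac h{16}\leqslant b_l$. For $l\geqslant t$ it is $\frac34b_l$. Hence $g(w)\leqslant\sum b_la_l$. Q.E.D.\vspace{0.1cm}

Theorem 0.1 follows from Proposition 2.1, Proposition 4.1 and Corollary 3.1. Together with the first claim of Theorem 0.2, it implies Corollary 0.1.\vspace{0.1cm}

{\bf Remark 4.1.} Generality of $X$ was used only through Definition 1.1. For $n\geqslant n_0$ the formula (\ref{main}) therefore holds at every regular point of an arbitrary non-singular Fano hypersurface of degree $d\geqslant 3$.

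\begin{thebibliography}{99}

\bibitem{AZ1} H. Abban and Z. Zhuang, K-stability of Fano varieties via admissible flags. Forum Math. Pi {\bf 10} (2022), e15.

\bibitem{AZ2} H. Abban and Z. Zhuang, Seshadri constants and K-stability of Fano manifolds. Duke Math. J. {\bf 172} (2023), 1109--1144.

\bibitem{AH} T. Ananyan and M. Hochster, Small subalgebras of polynomial rings and Stillman's conjecture. J. Amer. Math. Soc. {\bf 33} (2020), 291--309.

\bibitem{BJ} H. Blum and M. Jonsson, Thresholds, valuations, and K-stability. Adv. Math. {\bf 365} (2020), 107062.

\bibitem{FO} K. Fujita and Y. Odaka, On the K-stability of Fano varieties and anticanonical divisors. Tohoku Math. J. {\bf 70} (2018), 511--521.

\bibitem{KZ} D. Kazhdan and T. Ziegler, Properties of high rank subvarieties of affine spaces. Geom. Funct. Anal. {\bf 30} (2020), 1063--1096.

\bibitem{Ke} G. Kempf, Instability in invariant theory. Ann. of Math. {\bf 108} (1978), 299--316.

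\bibitem{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, Convex bodies associated to linear series. Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), 783--835.

\bibitem{Ma} S. Mayes, The limiting shape of the generic initial system of a complete intersection. Comm. Algebra {\bf 42} (2014), 2299--2310.

\bibitem{P1} A. V. Pukhlikov, Birational automorphisms of Fano hypersurfaces. Invent. Math. {\bf 134} (1998), 401--426.

\bibitem{P2} A. V. Pukhlikov, Birationally Rigid Varieties. Mathematical Surveys and Monographs {\bf 190}, AMS, 2013.

\bibitem{Zh} K. Zhang, A quantization proof of the uniform Yau--Tian--Donaldson conjecture. J. Eur. Math. Soc. {\bf 26} (2024), 4763--4778.

\end{thebibliography}

\end{document}
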